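\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{Principal minors and word measures on unitary groups}
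\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evaluating a non-trivial word $w$ at independent Haar-random elements
of $\SU_n$ produces a probability measure $\tau_{w,\SU_n}$. Avni, Glazer
and Larsen proved three statements about these measures, uniformly in
$n$: a small ball estimate, the boundedness of the density of a fixed
convolution power, and a power saving for the Fourier coefficients at
characters of high degree.

We give a short elementary proof of all three, with better exponents.
A normalized character is an average of products of principal minors,
so Hadamard's inequality bounds it in terms of the columns of a matrix.
The three statements then follow from one negative moment estimate for
the columns of a random value of $w$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced word $w\neq1$ of length $\ell$ in the free group $F_r$ on
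$x_1,\ldots,x_r$. For a compact group $G$, write $\mu_G$ for its Haar
probability measure and $\Irr(G)$ for its set of irreducible characters.
The \emph{word measure} $\tau_{w,G}$ is the law of
$w(\sG_1,\ldots,\sG_r)$, where the $\sG_j$ are independent with law
$\mu_G$. Throughout, $\sW$ denotes this random element for $G=\UU_n$.

The purpose of this paper is to give a simple proof of the main results
of Avni, Glazer and Larsen \cite[Theorems 1.1, 1.4 and 1.7]{AGL}. These
are trivial for $n=1$, so we assume $n\geq2$. All exponents are expressed
through the integer
\[
T=T(w,n):=\begin{cases}
64\ell & \text{if }n\geq4\ell,\\
96\ell^{2} & \text{if }n<4\ell,
\end{cases}
\]
which is at most $96\ell^{2}$ for every $n$.

The first result concerns small balls. Give $\SU_n$ the bi-invariant
Riemannian metric of diameter $1$. As in \cite{AGL}, it comes from the
inner product $\beta_n^{-1}\tr(XY^{*})$ on $\mathfrak{su}_n$, where
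$\beta_n=4\pi^{2}\lfloor n/2\rfloor\lceil n/2\rceil/n\leq\pi^{2}n$.
Let $B(g,\delta)$ be the ball with center $g$ and radius $\delta$.

\begin{thm}[Small ball estimate]\label{thm:ball}
There is $\delta(w)>0$ such that, for all $n$, all $g\in\SU_n$ and all
$0<\delta<\delta(w)$,
\[
\tau_{w,\SU_n}\big(B(g,\delta)\big)\leq
\mu_{\SU_n}\big(B(g,\delta)\big)^{1/(2T)}.
\]
\end{thm}

The second concerns the random walk whose steps have law
$\tau_{w,\SU_n}$.

\begin{thm}[Bounded density]\label{thm:density}
There is $M=M(w)\geq1$ such that, for all $n$ and all integers $t\geq T$,
the measure $\tau_{w,\SU_n}^{*t}$ has a continuous density with respect
to $\mu_{\SU_n}$, bounded by $M^{n^{2}}$.
\end{thm}

The third concerns Fourier coefficients.

\begin{thm}[Characters of high degree]\label{thm:fourier}
There is $C=C(w)>0$ such that, for all $n$ and all $\rho\in\Irr(\UU_n)$
with $\rho(1)\geq2^{Cn^{2}}$,
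\[
\E\left|\rho(\sW)\right|\leq\rho(1)^{1-1/T}.
\]
\end{thm}

\begin{rem}
These statements contain those of \cite{AGL}, explicit constants included.
\begin{enumerate}
\item The small ball exponent in \cite[Theorem 1.1]{AGL} is
$\frac{1}{256(\ell+1)}$ for $n>8\ell$ and $\frac{1}{2\cdot10^{4}\ell^{3}}$
for the other $n$. Theorem \ref{thm:ball} gives $\frac{1}{128\ell}$ for
$n\geq4\ell$ and $\frac{1}{192\ell^{2}}$ for all $n$.
\item In \cite[Theorem 1.4]{AGL} one needs $t>3072\ell$ for $n>8\ell$
and $t>5120\ell^{3}$ in general. Theorem \ref{thm:density} lowers the
general bound from cubic to quadratic.
\item The hypothesis of \cite[Theorem 1.7]{AGL} is
$\rho(1)\geq2^{Cn^{2}\log n}$, and its conclusion is
$|\E\rho(\sW)|\leq\rho(1)^{1-\epsilon(w)}$.
\end{enumerate}
\end{rem}

The word enters the three proofs only through the following estimate.
Put $h:=\lfloor n/2\rfloor$ and let $e_1,\ldots,e_n$ be the standard basis
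of $\C^{n}$. For $g\in\UU_n$ and $i\leq h$, let
\[
d_i(g):=\dist\big(ge_i,\Span\{e_1,\ldots,e_h\}\big)
=\Big(\sum_{j>h}|g_{ji}|^{2}\Big)^{1/2}
\]
be the length of the lower half of the $i$-th column of $g$. Negative
powers of $0$ are read as $+\infty$.

\begin{thm}[Negative moments]\label{thm:moment}
There is $A=A(w)\geq1$ such that, for every $n$, one can choose an integer
$1\leq m\leq h$ and a real number $0<s\leq n/2$ with
\[
ms\geq\frac{2n^{2}}{T}\qquad\text{and}\qquad
\E\prod_{i=1}^{m}d_i(\sW)^{-2s}\leq A^{n^{2}}.
\]
\end{thm}

\subsection{Methods and outline of the proof}

The ratio $\rho(g)/\rho(1)$ is the average, over the conjugacy class of
$g$, of the matrix coefficient of a highest weight vector. This
coefficient is a product of powers of principal minors. By Hadamard's
inequality it is small unless the $d_i$ are small, and this gives a
character bound in terms of $\prod d_i^{-2s}$ that is valid for every $g$
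and every $\rho$ (\S\ref{sec:characters}).

Theorem \ref{thm:moment} is proved in \S\ref{sec:probability}. For
$n\geq4\ell$ we apply the letters of $w$ to $e_1,\ldots,e_m$ and observe
that each new vector stays away from the span of the earlier ones. For
$n<4\ell$ we bound $\prod d_i$ from below by a single minor. Along a
maximal torus this minor is, up to a monomial, a polynomial of degree at
most $\ell$ in each variable, and we integrate one variable at a time.

Theorem \ref{thm:fourier} follows at once. In \S\ref{sec:density} we sum
the Fourier series to get Theorem \ref{thm:density}. The bound
$M^{n^{2}}$ is strong enough to give Theorem \ref{thm:ball} in all ranks
together.

The results used without proof are classical: basic representation
theory of compact groups, with Weyl's dimension and integration formulas
\cite{BtD85}; the existence of free subgroups in $\SU_2$ \cite{Hau14};
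and Bishop--Gromov volume comparison \cite{Pet16}.

\subsection{Related work and sources of the ideas}

\subsubsection{Earlier proofs}
The argument of \cite{AGL} goes through the spectrum of $\sW$. Characters
are bounded at elements with separated eigenvalues, using the Weyl
character formula and a comparison of degrees with a Levi subgroup
\cite[\S3]{AGL}. Clustering of eigenvalues is then controlled by testing
random vectors for being approximate eigenvectors \cite[\S4]{AGL}. Low
rank is treated with jet schemes, rational singularities and log-canonical
thresholds \cite[\S5]{AGL}, and with the bounded rank results of
\cite{AG}. Here Proposition \ref{prop:character} takes the place of the
first step and removes the need to pass between eigenvalues and vectors,
while \S\ref{subsec:low} takes the place of the algebraic geometry.

Avni, Glazer, Keevash and Lifshitz \cite{AGKL} have since proved the
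conjecture of \cite{AG} that a power saving holds for characters of all
degrees, and obtained $L^{\infty}$-mixing in $O(\ell^{2})$ steps for
compact simple Lie groups of large rank. Their treatment of high degrees
refines the method of \cite{AGL} (see \cite[\S1.3]{AGKL}), and they refer
to \cite{AGL} for the two bounded density statements above (see
\cite[Remark 1.2]{AGKL}). We do not reprove their theorems, nor the
spectral estimate and the results on special characters and words in
\cite[Theorems 1.6, 1.8, 1.9 and 1.11]{AGL}.

\subsubsection{Borrowed ideas}
Revealing a trajectory one letter at a time goes back to Broder and Shamir
\cite{BS87} for permutations, and was used by Larsen and Shalev
\cite{LS12} for finite classical groups. The proof in \S\ref{subsec:high}
is a variant of its unitary version \cite[Proposition 4.6]{AGL}, from
which we take the use of negative moments of successive ratios of
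distances. The difference is that we advance all trajectories in
parallel, which lets them start at fixed vectors. Splitting a highest
weight in the middle is done in both \cite{AGL} and \cite{AGKL}. The
passage from Fourier coefficients to densities, and from densities to
small balls, follows \cite[\S6]{AGL}, where the second step is used in
low rank only. Formula \eqref{eq:minors} is classical, as is the
factorization argument in Lemma \ref{lem:polynomial}. For other
anti-concentration inequalities for polynomials, see \cite{CW01} and, on
the unitary group, \cite{FGZ}.

\section{Preliminaries on the unitary group}\label{sec:preliminaries}

\subsection{Highest weights}
A character $\rho\in\Irr(\UU_n)$ is determined by its highest weight, a
sequence of integers $\lambda_1\geq\cdots\geq\lambda_n$, and Weyl's
dimension formula reads
\begin{equation}\label{eq:dimension}
\rho(1)=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
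\end{equation}
The highest weight of $\overline{\rho}$ is
$(-\lambda_n,\ldots,-\lambda_1)$. Restriction maps $\Irr(\UU_n)$ onto
$\Irr(\SU_n)$, and two characters have the same restriction exactly when
their highest weights differ by a constant vector.

\begin{defn}
The \emph{centered weight} $\nu\in(\frac12\Z)^{n}$ and the \emph{height}
$H(\rho)$ of $\rho$ are given by
\[
\nu_i:=\lambda_i-\frac{\lambda_{h+1}+\lambda_{n-h}}{2},\qquad
H(\rho):=\prod_{i=1}^{n}\Big(1+\frac{|\nu_i|}{n}\Big).
\]
\end{defn}

Thus $\nu$ is $\lambda$ minus its median. We have
$\nu_h\geq0\geq\nu_{h+1}$, with $\nu_{h+1}=0$ if $n$ is odd. The centered
weight of $\overline{\rho}$ is $(-\nu_n,\ldots,-\nu_1)$. Since $\nu$ and
$\rho|_{\SU_n}$ determine each other, $H$ is also defined on
$\Irr(\SU_n)$.

\begin{lem}\label{lem:height}~
\begin{enumerate}
\item $\rho(1)\leq e^{n^{2}}H(\rho)^{n-1}$ for every $\rho\in\Irr(\UU_n)$.
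\item $\sum_{\rho\in\Irr(\SU_n)}H(\rho)^{-2}\leq3^{n^{2}}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $(i,j)$ factor of \eqref{eq:dimension} is at most
$\frac{n}{j-i}\big(1+\frac{|\nu_i|}{n}\big)\big(1+\frac{|\nu_j|}{n}\big)$.
Each index lies in $n-1$ pairs, and
$\prod_{i<j}\frac{n}{j-i}=\prod_{k=1}^{n-1}\frac{n^{k}}{k!}\leq e^{n^{2}}$.
This gives Item (1). The sum in Item (2) is at most
\[
\Big(\sum_{k\in\Z}\Big(1+\frac{|k|}{2n}\Big)^{-2}\Big)^{n}
\leq(1+4n)^{n}\leq3^{n^{2}}.\qedhere
\]
\end{proof}

\subsection{Haar measure}\label{subsec:haar}
Weyl's integration formula says that a Haar-random element of $\UU_n$, or
of $\SU_n$, has the law of $\sK\diag(z)\sK^{-1}$. Here $\sK$ is
Haar-random, and $z$ is independent of $\sK$, with density
\begin{equation}\label{eq:weyl}
\frac{1}{n!}\prod_{i\neq j}|z_i-z_j|\leq2^{n^{2}}
\end{equation}
with respect to the Haar probability measure of the diagonal torus of the
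group.

Let $V\subseteq\C^{n}$ be a subspace and $\varphi:V\to\C^{n}$ a linear
isometry. The unitary matrices extending $\varphi$ form a coset of
$\UU(V^{\perp})$. We call a Haar-random element $\sY$ of this coset a
\emph{uniform extension} of $\varphi$. By invariance of Haar measure:
\begin{enumerate}
\item[(a)] $\sY^{-1}$ is a uniform extension of
$\varphi^{-1}:\varphi(V)\to\C^{n}$.
\item[(b)] For a unit vector $v\perp V$, the vector $\sY v$ is uniform on
the unit sphere of $\varphi(V)^{\perp}$.
\item[(c)] For any vector $v$, conditionally on $\sY v$, the matrix $\sY$
is a uniform extension of its restriction to $V+\C v$.
\end{enumerate}

\begin{lem}\label{lem:sphere}
Let $u$ be uniform on the unit sphere of $\C^{N}$, and let $\pr_L$ be the
orthogonal projection to a subspace $L$ of dimension $q$. If
$0\leq s\leq q-1$, then $\E|\pr_Lu|^{-2s}\leq2^{N}$.
\end{lem}

\begin{proof}
We may assume that $q<N$ and $s=q-1$. The variable $|\pr_Lu|^{2}$ has the
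beta density $\binom{N-1}{q-1}(N-q)x^{q-1}(1-x)^{N-q-1}$ on $[0,1]$, so
the expectation equals $\binom{N-1}{q-1}$.
\end{proof}

\section{Character bounds from principal minors}\label{sec:characters}

In this section we bound $|\rho(g)|$ in terms of the columns of a random
conjugate of $g$.

\begin{prop}\label{prop:character}
Let $1\leq m\leq h$ and $0<s\leq n/2$, and let $\sK$ be Haar-random in
$\UU_n$. For every $\rho\in\Irr(\UU_n)$ and $g\in\UU_n$,
\[
\frac{|\rho(g)|}{\rho(1)}\leq
H(\rho)^{-ms/n}\;\E\prod_{i=1}^{m}d_i(\sK g\sK^{-1})^{-2s}.
\]
\end{prop}

\begin{proof}
Neither side changes if $\rho$ is replaced by $\overline{\rho}$, so we may
assume that $\prod_{i\leq h}(1+\nu_i/n)\geq H(\rho)^{1/2}$. Since the
$\nu_i$ are non-increasing and $2h\leq n$, it follows that
\begin{equation}\label{eq:top}
\prod_{i=1}^{m}\Big(1+\frac{\nu_i}{n}\Big)\geq H(\rho)^{m/(2h)}
\geq H(\rho)^{m/n}.
\end{equation}

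The unit vector
\[
\xi:=\bigotimes_{k=1}^{n-1}
(e_1\wedge\cdots\wedge e_k)^{\otimes(\lambda_k-\lambda_{k+1})}
\quad\text{of}\quad
{\det}^{\lambda_n}\otimes\bigotimes_{k=1}^{n-1}
\Big(\bigwedge\nolimits^{k}\C^{n}\Big)^{\otimes(\lambda_k-\lambda_{k+1})}
\]
is a highest weight vector of weight $\lambda$. It therefore generates an
irreducible representation $\pi$ with character $\rho$. By Schur's lemma,
$\E\,\pi(\sK g\sK^{-1})$ is the scalar $\rho(g)/\rho(1)$. Writing
$g_{[k]}$ for the upper left $k\times k$ block of $g$, we obtain
\begin{equation}\label{eq:minors}
\frac{\rho(g)}{\rho(1)}=\E\big\langle\pi(\sK g\sK^{-1})\xi,\xi\big\rangle,
\qquad
|\langle\pi(g)\xi,\xi\rangle|
=\prod_{k=1}^{n-1}|\det g_{[k]}|^{\lambda_k-\lambda_{k+1}}.
\end{equation}

By Hadamard's inequality, the modulus of a determinant is at most the
product of the lengths of its columns. With $d_i=d_i(g)$, this gives
$|\det g_{[k]}|\leq\prod_{i\leq k}(1-d_i^{2})^{1/2}$ for $k\leq h$, and
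$|\det g_{[k]}|\leq1$ for $k>h$. As
$\lambda_i-\lambda_{h+1}\geq\nu_i\geq0$ for $i\leq h$, we get
\[
|\langle\pi(g)\xi,\xi\rangle|
\leq\prod_{i=1}^{h}(1-d_i^{2})^{(\lambda_i-\lambda_{h+1})/2}
\leq\prod_{i=1}^{m}e^{-\nu_id_i^{2}/2}.
\]
Using $1+x\leq e^{x}$, then $s\leq n/2$, and then $d_i\leq1$, we have
\[
e^{-\nu_id_i^{2}/2}\leq\Big(1+\frac{\nu_id_i^{2}}{n}\Big)^{-n/2}
\leq\Big(1+\frac{\nu_id_i^{2}}{n}\Big)^{-s}
\leq\Big(1+\frac{\nu_i}{n}\Big)^{-s}d_i^{-2s}.
\]
Together with \eqref{eq:top}, this shows that
$|\langle\pi(g)\xi,\xi\rangle|\leq
H(\rho)^{-ms/n}\prod_{i\leq m}d_i(g)^{-2s}$ for every $g\in\UU_n$. Apply
this to $\sK g\sK^{-1}$ and use the first identity in \eqref{eq:minors}.
\end{proof}

\section{Probability bounds for the columns of a word value}
\label{sec:probability}

In this section we prove Theorem \ref{thm:moment}, first for $n\geq4\ell$
and then for $n<4\ell$, and deduce Theorem \ref{thm:fourier}.

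\subsection{High rank}\label{subsec:high}

\begin{proof}[Proof of Theorem \ref{thm:moment} for $n\geq4\ell$]
Take $m:=\lfloor n/(4\ell)\rfloor$ and $s:=n/4$. Then $1\leq m\leq h$ and
$m\geq n/(8\ell)$, so $ms\geq n^{2}/(32\ell)=2n^{2}/T$.

Write $w=y_\ell\cdots y_1$ with $y_j\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$,
and correspondingly $\sW=\sY_\ell\cdots\sY_1$. For $1\leq i\leq m$ put
$v_{0,i}:=e_i$ and
\begin{equation}\label{eq:step}
v_{j,i}:=\sY_jv_{j-1,i}\qquad(1\leq j\leq\ell).
\end{equation}
We reveal these vectors in the lexicographic order $\prec$ of the pairs
$(j,i)$, so that one letter is applied to all $m$ vectors before the next
letter is used. For $j\geq1$, let $\mathcal{F}_{j,i}$ be the
$\sigma$-algebra generated by the vectors preceding $v_{j,i}$, and let
$Z_{j,i}$ be the span of these vectors and of $e_1,\ldots,e_h$. Then
\begin{equation}\label{eq:room}
\dim Z_{j,i}^{\perp}\geq n-h-(\ell m-1)\geq s+1.
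\end{equation}
Set $D_{0,i}:=1$ and $D_{j,i}:=\dist(v_{j,i},Z_{j,i})$ for $j\geq1$. We
claim that, for $j\geq1$,
\begin{equation}\label{eq:ratio}
\E\Big(\big(D_{j,i}/D_{j-1,i}\big)^{-2s}\,\Big|\,\mathcal{F}_{j,i}\Big)
\leq2^{n}.
\end{equation}
The claim implies that $D_{j,i}>0$ almost surely, so in proving it we may
assume by induction that $D_{j-1,i}>0$.

Each step \eqref{eq:step} evaluates one of the matrices
$\sG_1^{\pm1},\ldots,\sG_r^{\pm1}$ at a vector that is already known. By
induction, using (a) and (c) of \S\ref{subsec:haar}, the matrices
$\sG_1,\ldots,\sG_r$ are conditionally independent given
$\mathcal{F}_{j,i}$, and each is a uniform extension of the partial
isometry prescribed by the earlier steps. In particular, $\sY_j$ is
conditionally a uniform extension of its restriction to
\[
V:=\Span\Big(\{v_{a-1,b}:y_a=y_j\}\cup\{v_{a,b}:y_a=y_j^{-1}\}\Big),
\]
where $(a,b)$ runs over the pairs with $a\geq1$ and $(a,b)\prec(j,i)$.
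Moreover, $\sY_jV\subseteq Z_{j,i}$.

All the vectors listed in the definition of $V$ precede $v:=v_{j-1,i}$.
For the first set this is clear. For the second, $y_a=y_j^{-1}$ rules out
$a=j$, and it rules out $a=j-1$ because $w$ is reduced. Hence
$\dist(v,V)\geq D_{j-1,i}$. (For $j=1$ both sides equal $1$, since
$V=\Span\{e_1,\ldots,e_{i-1}\}$.) By (b),
\[
v_{j,i}=\sY_j(\pr_Vv)+\dist(v,V)\,u,
\]
where $u$ is conditionally uniform on the unit sphere of
$(\sY_jV)^{\perp}\supseteq Z_{j,i}^{\perp}$. The first summand lies in
$Z_{j,i}$, so
\[
D_{j,i}=\dist(v,V)\,|\pr_{Z_{j,i}^{\perp}}u|
\geq D_{j-1,i}\,|\pr_{Z_{j,i}^{\perp}}u|.
\]
Now \eqref{eq:ratio} follows from \eqref{eq:room} and Lemma
\ref{lem:sphere}.

Finally, $v_{\ell,i}=\sW e_i$, so
$d_i(\sW)\geq D_{\ell,i}=\prod_{j=1}^{\ell}(D_{j,i}/D_{j-1,i})$. The ratio
with index $(j,i)$ is determined by the vectors up to $v_{j,i}$. Applying
\eqref{eq:ratio} to the $\ell m$ ratios, from the last to the first, gives
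\[
\E\prod_{i=1}^{m}d_i(\sW)^{-2s}\leq2^{n\ell m}\leq2^{n^{2}/4}.\qedhere
\]
\end{proof}

\subsection{Low rank}\label{subsec:low}
We need one inequality for polynomials. Integrals over tori are taken with
respect to the Haar probability measure.

\begin{lem}\label{lem:polynomial}
There is an absolute constant $c$ such that, for every
$Q\in\C[z_1,\ldots,z_N]$ of degree at most $\ell$ in each variable,
\[
\int_{\UU_1^{N}}|Q(z)|^{-1/(2\ell)}\,dz\leq
c^{N}\,|Q(1,\ldots,1)|^{-1/(2\ell)}.
\]
\end{lem}

\begin{proof}
By integrating one variable at a time, we may assume that $N=1$. We may
also assume that $Q(1)\neq0$. Given $\alpha\in\C$, let $\zeta$ be a point
of $\UU_1$ nearest to $\alpha$. For $z\in\UU_1$ we have
$|z-\zeta|\leq2|z-\alpha|$ and $|1-\alpha|\leq|z-\alpha|+2$. Hence
\[
\int_{\UU_1}\Big|\frac{1-\alpha}{z-\alpha}\Big|^{1/2}dz\leq
\int_{\UU_1}\Big(1+\frac{4}{|z-\zeta|}\Big)^{1/2}dz=:c,
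\]
where $1<c<\infty$ and $c$ does not depend on $\zeta$. The function
$Q(1)/Q(z)$ is a product of at most $\ell$ factors
$\frac{1-\alpha}{z-\alpha}$, one for each root of $Q$. H\"older's
inequality therefore gives $\int|Q(1)/Q(z)|^{1/(2\ell)}dz\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment} for $n<4\ell$]
Take $m:=h$ and $s:=1/(4\ell)$. Since $h\geq n/3$, we have
$ms\geq n/(12\ell)\geq n^{2}/(48\ell^{2})=2n^{2}/T$. Let
$P(g_1,\ldots,g_r)$ be the minor of $w(g_1,\ldots,g_r)$ with rows
$h+1,\ldots,2h$ and columns $1,\ldots,h$. By Hadamard's inequality,
$|P(\sG_1,\ldots,\sG_r)|\leq\prod_{i\leq h}d_i(\sW)$. Only finitely many
$n$ are under consideration, so it suffices to prove that
\begin{equation}\label{eq:finite}
\E\,|P(\sG_1,\ldots,\sG_r)|^{-1/(2\ell)}<\infty.
\end{equation}

We first find a point where $P\neq0$. The group $\mathrm{SO}_3$, and hence
$\SU_2$, contains a free group of rank $2$ \cite{Hau14}, and hence one of
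rank $r$. If $a_1,\ldots,a_r\in\SU_2$ are free generators, then
$b:=w(a_1,\ldots,a_r)$ has infinite order, so it is not a scalar. After a
simultaneous conjugation we may assume that $b_{21}\neq0$. Embed $\SU_2$
in $\UU_n$ by letting it act on each of the planes with basis
$(e_i,e_{h+i})$, $i\leq h$, and fix $e_n$ if $n$ is odd. Then
$P(a_1,\ldots,a_r)=b_{21}^{h}\neq0$.

By translation invariance and Weyl's integration formula, we may take
\[
\sG_j=a_j\,\sK_j\diag(z_{j1},\ldots,z_{jn})\,\sK_j^{-1},
\]
where $z=(z_{jk})\in\UU_1^{rn}$ is independent of the $\sK_j$ and, by
\eqref{eq:weyl}, has density at most $2^{rn^{2}}$. Fix the $\sK_j$. The
entries of $\bigwedge^{h}\sG_j$ and of
$z_{j1}\cdots z_{jn}\cdot\bigwedge^{h}\sG_j^{-1}$ are polynomials of degree
at most $1$ in each $z_{jk}$. Now $P(\sG_1,\ldots,\sG_r)$ is an entry of
$\bigwedge^{h}\sW$, which is a product of $\ell$ matrices
$\bigwedge^{h}\sG_j^{\pm1}$. After multiplication by a monomial in $z$, it
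thus becomes a polynomial $Q(z)$ of degree at most $\ell$ in each
variable. Whatever the $\sK_j$ are, $Q(1,\ldots,1)=P(a_1,\ldots,a_r)$. By
Lemma \ref{lem:polynomial}, the expectation in \eqref{eq:finite} is at
most $2^{rn^{2}}c^{rn}|b_{21}|^{-h/(2\ell)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fourier}}

\begin{proof}
The law of $\sW$ is invariant under conjugation. Proposition
\ref{prop:character} and Theorem \ref{thm:moment} therefore give, for every
$\rho\in\Irr(\UU_n)$,
\begin{equation}\label{eq:main}
\frac{\E|\rho(\sW)|}{\rho(1)}\leq A^{n^{2}}H(\rho)^{-2n/T}.
\end{equation}
By Lemma \ref{lem:height}(1), $H(\rho)^{n}\geq e^{-n^{2}}\rho(1)$, so the
right-hand side is at most $(eA)^{n^{2}}\rho(1)^{-2/T}$. This is at most
$\rho(1)^{-1/T}$ as soon as $\rho(1)\geq(eA)^{Tn^{2}}$. We can take
$C:=96\ell^{2}\log_2(eA)$.
\end{proof}

\section{Densities of convolution powers and small balls}
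\label{sec:density}

In this section we deduce Theorems \ref{thm:density} and \ref{thm:ball}
from \eqref{eq:main}. We abbreviate $\tau:=\tau_{w,\SU_n}$ and
$\mu:=\mu_{\SU_n}$.

\subsection{Proof of Theorem \ref{thm:density}}

\begin{proof}
A Haar-random element of $\SU_n$, multiplied by an independent uniform
scalar in $\UU_1$, is Haar-random in $\UU_n$. Multiplying the arguments of
$w$ by scalars changes its value by a scalar, which does not affect
$|\rho|$. Hence \eqref{eq:main} also bounds the modulus of
\[
\theta_\rho:=\frac{1}{\rho(1)}\int\rho\,d\tau\qquad(\rho\in\Irr(\SU_n)).
\]
By Schur's lemma, $\tau$ acts as the scalar $\theta_\rho$ in the
representation with character $\rho$, so $\tau^{*T}$ acts as
$\theta_\rho^{T}$. The Fourier series of $\tau^{*T}$ is therefore
$\sum_\rho\rho(1)\theta_\rho^{T}\,\overline{\rho}$. By \eqref{eq:main} and
Lemma \ref{lem:height},
\[
\sum_\rho\rho(1)^{2}|\theta_\rho|^{T}
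\leq\sum_\rho e^{2n^{2}}H(\rho)^{2n-2}\cdot A^{Tn^{2}}H(\rho)^{-2n}
\leq\big(3e^{2}A^{T}\big)^{n^{2}}\leq M^{n^{2}},
\]
where $M:=3e^{2}A^{96\ell^{2}}$. So the series converges uniformly to a
continuous function bounded by $M^{n^{2}}$. By the Peter--Weyl theorem,
this function is the density of $\tau^{*T}$. Further convolution with the
probability measure $\tau$ preserves both continuity and the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}
Rough bounds on the Haar measure of a ball are enough.

\begin{lem}\label{lem:volume}
Let $g\in\SU_n$.
\begin{enumerate}
\item $\mu(B(g,\delta))\geq\delta^{n^{2}-1}$ for $0<\delta\leq1$.
\item $\mu(B(g,\delta))\leq(2\pi\delta)^{n(n-1)}$ for $\delta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Bishop--Gromov theorem \cite[Chapter 7]{Pet16} states that, in a
complete $d$-dimensional Riemannian manifold of non-negative Ricci
curvature, $\delta^{-d}\operatorname{vol}B(g,\delta)$ is non-increasing in
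$\delta$. Bi-invariant metrics have non-negative curvature and $\SU_n$ has
diameter $1$, so Item (1) follows.

For Item (2) we may take $g=1$. Let $x\in B(1,\delta)$ have eigenvalues
$z_1,\ldots,z_n$. A chord is no longer than a path with the same
endpoints, so
$\sum_i|z_i-1|^{2}=\tr\big((x-1)(x-1)^{*}\big)\leq\beta_n\delta^{2}
\leq\pi^{2}n\delta^{2}$. Consequently,
\[
\frac{1}{n(n-1)}\sum_{i\neq j}|z_i-z_j|^{2}
\leq\frac{2}{n-1}\sum_i|z_i-1|^{2}\leq(2\pi\delta)^{2}.
\]
By the inequality of arithmetic and geometric means, the density in
\eqref{eq:weyl} is at most $(2\pi\delta)^{n(n-1)}$ at every diagonal matrix
in $B(1,\delta)$. As this ball is invariant under conjugation, Item (2)
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Put $\delta(w):=(192\pi\ell^{2}M^{2})^{-4}$ and let $0<\delta<\delta(w)$,
so that $2\pi TM^{2}\leq\delta^{-1/4}$. By bi-invariance, a product of $T$
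elements of $B(g,\delta)$ lies in $B(g^{T},T\delta)$. Theorem
\ref{thm:density}, Lemma \ref{lem:volume}(2) and the inequality
$n^{2}\leq2n(n-1)$ now give
\begin{align*}
\tau\big(B(g,\delta)\big)^{T}
&\leq\tau^{*T}\big(B(g^{T},T\delta)\big)
\leq M^{n^{2}}(2\pi T\delta)^{n(n-1)}\\
&\leq(2\pi TM^{2}\delta)^{n(n-1)}\leq\delta^{3n(n-1)/4}.
\end{align*}
For $n\geq2$ we have $3n(n-1)/4\geq(n^{2}-1)/2$. By Lemma
\ref{lem:volume}(1), the last expression is thus at most
$\mu(B(g,\delta))^{1/2}$. Taking $T$-th roots completes the proof.
\end{proof}

\end{document}
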